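\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Inverse scattering in the plane without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness in the planar inverse scattering problem at a fixed energy for real, compactly supported potentials whose positive part is arbitrary. It may be nowhere integrable, a measure, or infinite on any set. The negative part is taken in $L^p$ with $p>1$. Such a potential can enclose regions that no wave enters, and we show that this is the only way to hide anything: two potentials have the same scattering amplitude if and only if they have the same visible set and agree on it.
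\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real, compactly supported potential in the plane, and let $A_V$ be the scattering amplitude of the equation $(-\Delta+V)u=\kappa^2u$ at one energy $\kappa^2>0$. We ask how much of $V$ is determined by $A_V$ when there is no restriction on how large $V$ can be.

Write $B_r$ for the disc of radius $r$ centred at the origin. We call $V=V_+-V_-$ \emph{admissible} if it is supported in $\overline{B_1}$ and
\begin{itemize}
\item $0\le V_-\in L^p$ for some $1<p<\infty$;
\item $V_+$ is a Borel measure, with values in $[0,\infty]$, which vanishes on sets of zero capacity.
\end{itemize}
Thus $V_+$ is a capacitary measure in the sense of Dal Maso and Mosco \cite{DM}. The class contains every measurable $V:\overline{B_1}\to(-\infty,\infty]$ whose negative part is in $L^p$. It also contains sound-soft obstacles of any shape, alone or immersed in such a potential. Sobolev functions are identified with their quasicontinuous representatives, and we put $\cD=H^1_\loc\cap L^2_\loc(V_+)$. We say that $u\in\cD$ solves $(-\Delta+V)u=h$ if
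\[
\int\nabla u\cdot\nabla\eta+\int u\eta\,dV=\int h\eta
\]
for all compactly supported $\eta\in\cD$. The Cauchy data $C_V$ are the pairs $(u,\partial_\nu u)|_{\partial B_2}$, where $(-\Delta+V)u=0$ in $B_2$. The amplitude is defined in the appendix.

The problem of finding $V$ from $C_V$ goes back to Calder\'on \cite{C}. In the plane, Nachman \cite{N} solved it for potentials of conductivity type, and Isakov and Nachman \cite{IN} for real $L^p$-potentials under a spectral positivity condition. Rougher conductivities were treated in \cite{BU,AP,NRT}, and recently with local data in \cite{H}. Positivity is not available at a general energy, and uniqueness without it was first obtained by Bukhgeim \cite{B}. Astala, Faraco and Rogers \cite{AFR} used his solutions to recover unbounded potentials in $H^{1/2}$ from $A_V$. Uniqueness in $L^p$ was proved for $p>2$ in \cite{BIY}, for $p>4/3$ in \cite{BTW}, and for all $p>1$ by Feizmohammadi \cite{F} and by C\^arstea and Wang \cite{CW}. For smooth obstacles in a smooth unknown medium, see \cite{IUY}.

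As observed in \cite{AFR}, a potential which is singular enough along a closed curve should cloak its interior. To say precisely what can be hidden, let $\vp_0$ be the minimiser of
\[
\int_{B_2}|\nabla u|^2+\int u^2\,dV_+,\qquad u-1\in H^1_0(B_2),
\]
extended by $1$. We call $E=\{\vp_0>0\}$ the \emph{visible set}. It is defined up to zero capacity, and by the maximum principle it is unchanged if $B_2$ is replaced by a larger disc (see \cite{OP} for a study of sets of this type). Two potentials have the \emph{same visible part} if their visible sets coincide and $V_{1,+}+V_{2,-}=V_{2,+}+V_{1,-}$ as measures on that set. For functions, the second condition means that $V_1=V_2$ almost everywhere in $E$.

\begin{thm}\label{main}
Let $V_1$ and $V_2$ be admissible and let $\kappa>0$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $A_{V_1}=A_{V_2}$ at the energy $\kappa^2$;
\item[(ii)] $C_{V_1}=C_{V_2}$;
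\item[(iii)] $V_1$ and $V_2$ have the same visible part.
\end{itemize}
\end{thm}

When the singularities do not form a barrier, nothing is hidden.

\begin{cor}\label{all}
Let $V$ be an admissible function which is integrable outside open sets of arbitrarily small capacity. Then any admissible function with the same scattering amplitude at one energy equals $V$ almost everywhere.
\end{cor}

This applies, for example, to $\one_{B_1}\sum_jc_j|x-x_j|^{-j}$, where $\{x_j\}$ is dense in $B_1$ and the $c_j>0$ decrease fast enough (compare \cite{SV}). No positive power of this function is integrable on any open subset of $B_1$. On the other hand, a potential equal to $\operatorname{dist}(x,\Gamma)^{-\alpha}$ near a circle $\Gamma$, and bounded elsewhere, hides the inside of $\Gamma$ exactly when $\alpha\ge1$, for then the members of $\cD$ vanish on $\Gamma$. Taking $V_2=0$ in the theorem, we see that a cloak can never hide itself.

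\begin{cor}
If $V$ is admissible and $A_V=0$ at one energy, then $V=0$.
\end{cor}

Unlike \cite{F,CW}, we need the potentials to be real, and unlike \cite{AFR}, we do not give a reconstruction formula.

There are two difficulties. The set $E\cap B_1$ may have empty interior, so we cannot advance from the outside by local arguments on discs. Also, solutions which behave like $e^{kz}$ at infinity need not resemble $e^{kz}$ inside, even to exponential order, so there is no phase to which a stationary phase argument could be applied.

In Section~\ref{ground} we write $-\Delta+V$ as a degenerate conductivity operator plus a bounded potential which is supported away from the degeneracy. In Section~\ref{apsol} we estimate the Green operator of the conductivity, using its own exponentially growing solutions as weights. This yields Faddeev solutions for large $|k|$ in Section~\ref{fad}. As in \cite{F}, we use the $\db$-equation only for large $|k|$. Here its coefficient need not decay, and in Section~\ref{comp} we compare the solutions for the two potentials by means of quasiregular maps in the variable $k$. In Section~\ref{proof} we pass from large to fixed frequencies with a contour integral.

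We identify $\mathbb{R}^2$ with $\C$, and write $Dg$ and $J_g$ for the real differential and the Jacobian of $g$.

\section{The ground state}\label{ground}

First we discard the hidden part of the potential.

\begin{lem}\label{split}
If $u\in\cD$ is real, then its truncations between $\pm N\vp_0$ are locally bounded in $H^1\cap L^2(V_+)$, uniformly in $N$, and $u\one_E\in\cD$.
\end{lem}

\begin{proof}
We can suppose that $u\ge0$ is supported in $B_2$. Testing the equation for $\vp_0$ with $(u-N\vp_0)_+$, we see that this function is orthogonal to $\min(u,N\vp_0)$ for the form $\int|\nabla u|^2+\int u^2dV_+$. This gives the bound. The truncations converge pointwise to $u\one_E$.
\end{proof}

Let $V^E$ be equal to $V$ on $E$, and to $+\infty$ on every subset of $\C\setminus E$ of positive capacity. By the lemma, every solution for $V^E$ is a solution for $V$, and if $u$ is a solution for $V$ then $u\one_E$ is a solution for $V^E$. The same holds at any energy, so (iii) implies (i) and (ii). From now on we suppose that $V=V^E$. In particular $V_-$, and all members of $\cD$, vanish off $E$.

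For $\nabla\vp\in L^2$, put
\[
M[\vp](x)=1+\Big(\int\frac{|\nabla\vp(y)|^{4/3}}{|x-y|^{4/3}}\,dy\Big)^{3/4}.
\]
By the Hardy--Littlewood--Sobolev inequality, $\nabla\vp\mapsto M[\vp]-1$ is Lipschitz from $L^2$ to $L^4$. With $\vp$ as in the next lemma, we write $M=M[\vp]$ and
\[
S_\ve=\{x\in B_{1/\ve}:\vp>\ve\},\qquad K_N=\{x\in\overline{B_N}:\vp\ge1/N,\ M\le N\},\quad N\ge3 .
\]
The sets $K_N$ are compact and exhaust $E$ up to measure zero.

\begin{lem}\label{state}
There is a bounded, upper semicontinuous $\vp\in\cD$ with $\vp\gs\vp_0$, smooth for $|z|>1$ and equal to $1$ outside $B_2$, such that
\[
(-\Delta+V)\vp=P\vp,
\]
where $P$ is real, bounded and supported in some $K_{N_0}$. Every point is a Lebesgue point of $\vp$. Moreover, there are uniformly bounded, smooth, positive functions $\vp_n\ge\vp/2$, equal to $1$ outside $B_2$, which converge to $\vp$ in $H^1_\loc$ and almost everywhere. They satisfy $M[\vp_n]\ls M$ and, for $R\ge3$,
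\begin{equation}\label{sob}
\|\vp_n\eta\|_{H^1(B_R)}\ls_R\|\vp_n\nabla\eta\|_{L^2(B_R)}+\|\eta\|_{L^2(B_R\setminus B_{R-1})},\qquad \eta\in H^1(B_R).
\end{equation}
\end{lem}

\begin{proof}
Choose $\delta$ so that $\int|q|u^2\le\frac12\int|\nabla u|^2$ on $H^1_0(B_2)$ whenever $\|q\|_p\le2\delta$. For $q$ in the convex set
\[
\mathcal{Q}=\{0\le q\le V_-,\ \|q\|_p\le\delta\},
\]
let $\vp_q$ solve $(-\Delta+V_+-q)\vp_q=0$ in $B_2$, with $\vp_q=1$ elsewhere. These functions are bounded in $H^1(B_2)$, and $\vp_q\ge\vp_0$ by the maximum principle. If $q_j\to q$ weakly in $L^p$, then $(q_j-q)\vp_q\to0$ in $H^{-1}$, so $\vp_{q_j}\to\vp_q$ in $H^1$.

Let $\Gamma$ be a Lipschitz cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$, and consider
\[
q\mapsto V_-\Big(1-\Gamma\Big(\frac{V_-+M[\vp_q]+1/\vp_0}{N}\Big)\Big).
\]
This map is continuous and compact. For large $N$ it preserves $\mathcal{Q}$, by Chebyshev's inequality. By Schauder's theorem it has a fixed point $q$. We obtain $\vp$ by modifying $\vp_q$ in $|z|>3/2$, so that it is smooth and positive for $|z|>1$ and equals $1$ for $|z|\ge7/4$. Then $P=q-V_-$ in $B_1$ and $P=-\Delta\vp/\vp$ elsewhere, and this has the required properties.

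Testing with $\eta\min(\vp/\ve,1)$, where $\eta\ge0$, shows that $-\Delta\vp\le q\vp$ in $B_{3/2}$. Thus $\vp$ is bounded, and it is locally the sum of a subharmonic function and a continuous one. This gives the semicontinuity and the Lebesgue points. Put
\[
\vp_n=\frac{\vp*\varrho_n+1/n}{1+1/n},\qquad q_n=\frac{(q\vp)*\varrho_n}{\vp*\varrho_n+1/n},
\]
where $\varrho_n$ is a radial mollifier, so narrow that $\vp*\varrho_n+1/n\ge\vp$ and $\|q_n\|_p\le2\delta$. As $\varrho_n*|\cdot|^{-4/3}\ls|\cdot|^{-4/3}$, we have $M[\vp_n]\ls M$. Finally $-\Delta\vp_n\le q_n\vp_n$ in $B_{5/4}$, so for real $\eta$ supported there,
\[
\int|\nabla(\vp_n\eta)|^2\le\int\vp_n^2|\nabla\eta|^2+\int q_n\vp_n^2\eta^2.
\]
The last term can be absorbed. A cutoff and Poincar\'e's inequality on $9/8<|z|<R$ then give \eqref{sob}.
\end{proof}

Let $\cA$ be the algebra of locally bounded functions $\eta$ on $E$ for which $\vp\eta\in H^1_\loc$, and define $\vp\nabla\eta=\nabla(\vp\eta)-\eta\nabla\vp$. Mollifying $\vp\eta/(\vp+\delta)$ and letting $\delta\to0$, we find smooth functions $\eta_j$ which tend to $\eta$ boundedly, quasi-everywhere on $E$, and for which $\vp\nabla\eta_j\to\vp\nabla\eta$ in $L^2_\loc$. Together with Lemma~\ref{split}, this shows that $\vp\,C_c^\infty$ is a sufficient class of test functions. Thus $u=\vp w$, with $w\in\cA$, solves $(-\Delta+V)u=h$ if and only if
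\begin{equation}\label{doob}
-\dv(\vp^2\nabla w)+P\vp^2w=\vp h .
\end{equation}
Similarly, \eqref{sob} holds for $\vp$ and $\eta\in\cA$. If $\one_A\in\cA$, then $\vp\nabla\one_A=0$ almost everywhere. Taking $\eta=1-\one_A$, we get
\begin{equation}\label{irr}
\one_A\in\cA,\quad A\supset\{|z|>3\}\quad\Longrightarrow\quad|E\setminus A|=0 .
\end{equation}
This is our substitute for the connectedness of $E$. The next two lemmas replace the usual interior estimates for $\db$.

\begin{lem}\label{cac}
Let $\chi\in H^1$ be bounded and compactly supported, and let $\tau$ and $L$ be smooth. If $\Im\tau>0$, then
\begin{equation}\label{cac1}
\Big\|\chi\frac{\nabla\tau}{\Im\tau}\Big\|_2\ls\Big\|\chi\frac{\db\tau}{\Im\tau}\Big\|_2+\|\nabla\chi\|_2.
\end{equation}
If $|L|\le T$ on $\{\chi\ne0\}$, where $T\ge2$, then
\begin{equation}\label{cac2}
\|\chi\nabla\log(1+|L|^2)\|_2\ls\|\chi\db L\|_2+\log T\,\|\nabla\chi\|_2 .
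\end{equation}
When $|\chi|\ls\vp$, the second estimate also holds for $L\in\cA$ with $|L|\le T$.
\end{lem}

\begin{proof}
Suppose that $\rho^2\,dx\wedge dy=d\vartheta$, with $|\vartheta|\le\Lambda\rho$ on the relevant values of a map $g$. Multiplying $|\nabla g|^2=4|\db g|^2+2J_g$ by $\chi^2\rho(g)^2$, and integrating the Jacobian by parts, we obtain
\[
\|\chi\rho(g)\nabla g\|_2\ls\|\chi\rho(g)\db g\|_2+\Lambda\|\nabla\chi\|_2 .
\]
For \eqref{cac1} take $\rho=1/y$ and $\vartheta=dx/y$. For \eqref{cac2} take $\rho=(1+r^2)^{-1/2}$ and $\vartheta=\frac12\log(1+r^2)\,d\theta$. The last assertion follows by approximation.
\end{proof}

From now on $a=\db\vp_n/\vp_n$, and constants never depend on $n$.

\begin{lem}\label{cauchy}
Let $X\in H^1_\loc$ be continuous, with $|X|\le b$ and $|\db X|\ls|a|b+b'$. Then
\[
|X(x)|\ls_\ve M(x)\|b\|_{L^4(S_\ve)}+\|b'\|_\infty,\qquad x\in S_{2\ve}.
\]
\end{lem}

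\begin{proof}
Take $\chi$ equal to $1$ on $S_{2\ve}$ and to $0$ off $S_\ve$, a Lipschitz function of $\vp$ times a smooth cutoff. Apply the Cauchy--Pompeiu formula to $\chi X$, followed by H\"older's inequality. As $\vp_n\gs_\ve1$ on $S_\ve$ and $M[\vp_n]\ls M$, this bounds $\chi X$ almost everywhere. Now average over small discs centred at $x$, using that $x$ is a Lebesgue point of $\vp$ and that the averages of $M$ are $\ls M(x)$.
\end{proof}

\section{The Astala--P\"aiv\"arinta solutions}\label{apsol}

In this section we work with the smooth conductivity $\sigma=\vp_n^2$ and with $|k|\ge1$. We recall the following from \cite[Sections 4 and 7]{AP}. For each $t\in\C$ there is a unique $f_t=w_t+iv_t$, with $w_t,v_t$ real, such that
\[
\db v_t=i\sigma\,\db w_t,\qquad f_t=e^{kz}\big(t+O(1/z)\big).
\]
It is real-linear in $t$. For $t\neq0$ we have $f_t=te^{k\psi_t}$, where $\psi_t=z+O(1/z)$ is a quasiconformal homeomorphism of $\C$, conformal outside $B_2$. By the classical estimates for univalent functions,
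\begin{equation}\label{koebe}
|\psi_t(z)-z|\le6\quad\text{on }\C,\qquad|\psi_t'(z)-1|\le4/5\quad\text{for }|z|\ge3,
\end{equation}
whatever the ellipticity of $\sigma$.

We will use the functions
\[
F_t=\vp_nw_t+iv_t/\vp_n,\qquad g_t=\vp_n\partial w_t,\qquad W=w_1-iw_i .
\]
Note that $w_t=\Re(tW)$ and $J_{f_t}=\sigma|\nabla w_t|^2=4|g_t|^2$. A direct calculation gives the first order equations (compare \cite{BU})
\begin{equation}\label{vekua}
\db F_t=a\overline{F_t},\qquad\db g_t=-\overline{a}\,\overline{g_t}.
\end{equation}
For $t\ne0$, the function $F_t$ has no zeros. Neither has $g_t$, by the similarity principle, since $e^{-kz}g_t\to tk/2$. It follows that $w_1v_i-w_iv_1>0$, so that $W\ne0$, and that $DW$ is invertible. As $\log W-kz\to0$ at infinity, \emph{$\log W$ is an orientation-preserving diffeomorphism of $\C$}. The quotients $W/F_1$ and $F_1/f_1$ are never negative; for the first this is because $w_1v_i-w_iv_1>0$. Hence, with the branches normalised at infinity,
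\begin{equation}\label{args}
|\arg W-\arg F_1|<\pi,\qquad|\arg F_1-\arg f_1|<\pi .
\end{equation}

For $X=F$ or $X=g$, the function $\tau=X_i/X_1$ takes values in the upper half-plane. We write $d$ for its hyperbolic distance to $i$, so that
\[
e^d=\max_{|s|=|t|=1}|X_s/X_t|.
\]

\begin{lem}\label{size}
The following hold uniformly in $n$, $k$ and $|t|=1$.
\begin{itemize}
\item[(i)] $\|\vp_n\nabla d\|_{L^2(B_R)}+\|\vp_nd\|_{L^2(B_R)}\ls_R1$ and $\|e^d\|_{L^8(S_\ve)}\ls_\ve1$.
\item[(ii)] On $S_\ve$ we have $e^d\ls_\ve M$ and $|g_t/F_t|\ls_\ve|k|M^2$.
\item[(iii)] On $K_N$ we have $|f_t|\asymp_N|F_t|\asymp_N|W|$ and $|g_t|\asymp_N|k||W|$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{vekua}, $|\db\tau|\le2|a|\Im\tau$, so \eqref{cac1} bounds $\vp_n\nabla d$ in $L^2_\loc$. Outside $B_2$, $\tau$ is holomorphic with $\tau(\infty)=i$, and so $d\ls1$ for $|z|\ge3$ by the Schwarz--Pick lemma. Thus $\vp_nd$ is bounded in $H^1_\loc$ by \eqref{sob}, and (i) follows from Trudinger's inequality.

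Applying Lemma~\ref{cauchy} to $X_s/X_t$ gives $e^d\ls M$. Next let $Z=\log(2g_t/kF_t)$, which equals $\log\psi_t'$ outside $B_2$ and satisfies $|\db Z|\le2|a|$. As
\[
\int_{S_\ve}|e^{Z}|^2\ls_\ve\int_{B_{1/\ve}}J_{\psi_t}\ls_\ve1,
\]
Lemma~\ref{cauchy}, applied to $e^{Z/2}$, gives $|e^Z|\ls M^2$. This proves (ii).

On $K_N$ we have $|F_1|^2\asymp\Im(\overline{F_1}F_i)=w_1v_i-w_iv_1\ls|W||F_1|$, which gives the first part of (iii). It remains to prove that $Z$ is bounded on $K_N$. Otherwise there are functions $Z_j$, corresponding to some $n_j,k_j,t_j$, and points $x_j\in K_N$, with $\delta_j=|Z_j(x_j)|^{-1}\to0$. The functions $y_j=e^{\delta_jZ_j}$ satisfy
\[
|y_j(x_j)-1|\gs1,\qquad|\db y_j|\le2\delta_j|a||y_j|,\qquad|y_j|\le(C_\ve M^2)^{\delta_j}\ \text{ on }S_\ve .
\]
If $\chi$ is $(\vp-\ve)_+$ times a smooth cutoff, then $\db(\chi y_j)$ is bounded in $L^{4/3}$ and $\chi\db y_j\to0$ in $L^{4/3}$. By compactness of the Cauchy transform, a subsequence of $y_j$ converges almost everywhere on $E$, and by domination in every $L^4(S_\ve)$. The limit satisfies $|y|\le1$ and $\db(\chi y)=y\db\chi$. Letting $\ve\to0$, we find that $y\in\cA$ and $\db y=0$. Also $y=1$ for $|z|>3$, by \eqref{koebe}.

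By \eqref{cac2}, the functions
\[
\vp\,\frac{\log(1+\delta^{-2}|y-1|^2)}{\log\delta^{-2}}
\]
stay bounded in $H^1$ as $\delta\to0$, and they converge to $\vp\one_{\{y\ne1\}}$. By \eqref{irr}, $y=1$ almost everywhere on $E$. (This is a Sobolev form of Fuglede's uniqueness theorem for finely holomorphic functions \cite{Fu}.) Now Lemma~\ref{cauchy}, applied to $y_j-1$, gives $y_j(x_j)\to1$, which is a contradiction.
\end{proof}

Faddeev's fundamental solution of $-\Delta$ is the real function
\[
G_k(z)=\frac1{2\pi}\Re\int_{-kz}^{+\infty}e^{-s}\,\frac{ds}s .
\]
It satisfies $G_{-k}(z)=G_k(-z)$ and $G_k=O(|e^{kz}|/|z|)$ at infinity, and
\begin{equation}\label{dG}
\partial G_k=-\frac{e^{kz}}{4\pi z},\qquad d_kG_k=-\frac1{2\pi}\Re\Big(e^{kz}\,\frac{dk}k\Big).
\end{equation}
If $\Delta u$ has compact support, then $u+G_k*\Delta u$ is harmonic, and it depends only on the values of $u$ near infinity.

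The next estimate is the reason that large frequencies are not exceptional. The source lies in $K_N$, but the conclusion holds everywhere, however degenerate $\sigma$ may be.

\begin{lem}\label{green}
Let $h$ be real, bounded and supported in $K_N$. There is a unique $u=\vp_nw$ with $-\dv(\sigma\nabla w)=\vp_nh$ and $u+G_k*\Delta u=0$. We have $\nabla w=\Re(\omega\nabla W)$ for a function $\omega$, and
\[
\|w/W\|_\infty\le\|\omega\|_\infty\ls_N|k|^{-1}\|h/W\|_\infty .
\]
\end{lem}

\begin{proof}
By the Fredholm alternative it suffices to estimate a real solution. Define $\omega=\alpha+i\beta$ by $\vp_n\partial w=\alpha g_1+\beta g_i$, and write $\tau=g_i/g_1$ and $r=\alpha+\beta\tau$. Then $\omega\in H^1_\loc$ is continuous. Outside $\overline{B_N}$ the function $r=\partial u/g_1$ is holomorphic, and it vanishes at infinity by \eqref{dG}. So $\omega=O(1/z)$ and $\nabla\omega=O(1/z^2)$. Put $T=\|\omega\|_\infty$ and $H=\|h/g_1\|_\infty$.

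Every point is joined to infinity by a curve on which $\arg W$ is constant and $|W|$ decreases to zero. Along it $w\to0$ and $dw=\Re(\omega\,dW)$, so $|w|\le T|W|$. By Lemma~\ref{size}(iii), it remains to prove that $T\ls H$.

The function $\vp_n\partial w$ satisfies the second equation of \eqref{vekua} with the additional term $-h/4$. Therefore
\begin{equation}\label{belt}
\db\alpha+\tau\db\beta=-\frac h{4g_1},\qquad|\db r|\le2|a||r|+H .
\end{equation}
We also have the algebraic relation
\begin{equation}\label{alg}
e^{-d}|\nabla\omega|^2\le\frac{|\nabla\alpha+\Re\tau\,\nabla\beta|^2+|\Im\tau\,\nabla\beta|^2}{\Im\tau}=\frac{4|\db\alpha+\tau\db\beta|^2}{\Im\tau}+2J_\omega .
\end{equation}
Thus $\omega$ is locally quasiregular off $K_N$, and $T$ is attained on $K_N$ by the maximum principle. Take $R=4N$. By Lemmas~\ref{cauchy} and~\ref{size},
\begin{equation}\label{T}
T\ls\|\omega e^d\|_{L^4(S_{1/R})}+H\ls T^{3/4}\|\vp_n\omega\|_{L^2(B_R)}^{1/4}+H .
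\end{equation}

As $\int J_\omega=0$, \eqref{alg} also gives $\int e^{-d}|\nabla\omega|^2\ls H^2$. On the annulus $B_R\setminus B_{R-1}$, where $d\ls1$, it follows that $\omega$ is within $O(H)$ of a constant in $L^2$. The means of $r$ and $\tau$ over the annulus are $0$ and $i$, so the constant is itself $O(H)$. Now apply \eqref{sob} to $\omega\,\Gamma(d/\Lambda)$, with $\Gamma$ the cutoff from Lemma~\ref{state} and $\Lambda\ge1$. Using Lemma~\ref{size}(i), both for the gradient of the cutoff and on the set $\{d>\Lambda\}$, we get
\[
\|\vp_n\omega\|_{L^2(B_R)}\ls e^{\Lambda}H+T/\Lambda .
\]
We substitute this into \eqref{T} and take $\Lambda$ large.
\end{proof}

We will also need to know that the maps $\psi_t$ behave like similarities when seen from a typical point.

\begin{lem}\label{bilip}
For almost every $x\in E$, uniformly in $n$, $k$ and $|t|=1$,
\[
|\psi_t(y)-\psi_t(x)|\asymp_x|y-x|,\qquad y\in\C,
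\]
and $\int_{B(x,r)}\sigma|\nabla\psi_t|^2\ls_xr^2$ for $r>0$.
\end{lem}

\begin{proof}
Let $x\in K_N$ be a density point of $K_N$ and a Lebesgue point of $M^2$. Put $S=S_{1/2N}$ and $\zeta=\psi_t-\psi_t(x)$. Since $x$ is a Lebesgue point of $\vp$ and $\|\nabla\vp\|_{L^2(B(x,2r))}\to0$, for small $r$ at least half of the circles $|y-x|=\rho$, with $r<\rho<2r$, lie in $S$. We call these circles good. On $S$ we have $|\nabla\zeta|\ls M^2$ and $|\nabla\zeta|^2\ls J_\zeta$, while $J_\zeta\gs1$ on $K_N$.

The image of some good circle has length $\ls r$. As $\zeta$ is a homeomorphism, $|\zeta|\ls r$ on $B(x,r)$. On the other hand, $\zeta(B(x,r))$ has area $\gs r^2$, so the image of each good circle leaves a disc $B_{cr}$. It also meets $B_\delta$, where $\delta=\min_{|y-x|=2r}|\zeta(y)|$. If $\Lambda=\log(cr/\delta)$ is positive, integration over the good circles gives
\[
r\Lambda\ls\int_{S\cap B(x,2r)\cap\{\delta<|\zeta|<cr\}}\frac{|\nabla\zeta|}{|\zeta|}\ls r\Big(\int_{\{\delta<|\zeta|<cr\}}\frac{J_\zeta}{|\zeta|^2}\Big)^{1/2}\ls r\Lambda^{1/2}.
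\]
Hence $\delta\gs r$. This proves the first assertion for $y$ near $x$. For the remaining $y$ it follows from \eqref{koebe} and the fact that $\zeta$ is a homeomorphism. The second assertion follows from the first, since $\sigma\ls1$ implies that $\sigma|\nabla\zeta|^2\ls J_\zeta$.
\end{proof}

\section{The Faddeev solutions}\label{fad}

We now restore $P$ and let $n\to\infty$. Put $V_n=\Delta\vp_n/\vp_n+P$. By Lemma~\ref{green} and a Neumann series in the norm $\|h/W\|_\infty$, there is a $k_0$, independent of $n$, such that for $|k|>k_0$ the problem
\begin{equation}\label{prob}
(-\Delta+V_n)u=h,\qquad u+G_k*\Delta u=0
\end{equation}
has a unique solution. This holds for $h$ supported in any $K_N$, and $u$ satisfies the estimates of Lemma~\ref{green}. Adding to $\vp_nW$ the solution with $h=-P\vp_nW$, we obtain $U_n=\vp_nY_n$, where $(-\Delta+V_n)U_n=0$, $U_n+G_k*\Delta U_n=e^{kz}$, and
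\begin{equation}\label{close}
Y_n=\big(1+O(|k|^{-1})\big)W,\qquad DY_n=\big(I+O(|k|^{-1})\big)DW
\end{equation}
uniformly on $\C$. We take $k_0$ so large that both errors are at most $1/2$.

\begin{thm}\label{faddeev}
Let $|k|>k_0$. With $V$ in place of $V_n$, problem \eqref{prob} has a unique solution $\cG_kh$. There is a unique solution $U=\vp Y$ of $(-\Delta+V)U=0$ with $U+G_k*\Delta U=e^{kz}$. The function $Y$ belongs to $\cA$ and is locally bounded away from zero. Moreover:
\begin{itemize}
\item[(i)] For almost every $x\in E$, the functions $Y(x,\cdot)$ and $\nabla Y(x,\cdot)$ are smooth. Each of their components solves $\partial_{\bar k}X=s(k)\overline X$, where $s(k)$ depends only on the values of $U$ near infinity.
\item[(ii)] For almost every $x\in K_N$ and all $k$, we have $|\log|Y||\ls_N|k|$ and $|DY\xi|\asymp_N|k||Y||\xi|$. For almost every $x\in S_\ve$ and all $k$, the map $DY$ preserves orientation and has distortion $\ls_\ve M(x)$.
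\item[(iii)] $\displaystyle\int_{K_N}|Y(x,k)\,Y(x,-k)|\,dx\ls_N1$.
\item[(iv)] For real $h$, $\ \displaystyle d_k\,\cG_kh=-\frac1{2\pi}\Re\Big(U(\cdot,k)\int h\,U(\cdot,-k)\ \frac{dk}k\Big)$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $k$, and let $\vp_nw_n$ be $U_n$ or a solution of \eqref{prob}. Then $w_n$ is locally bounded. Also $\vp_n\nabla w_n$ is bounded in $L^2_\loc$, because $\sigma|\nabla w_t|^2=|kf_t|^2J_{\psi_t}$. So a subsequence of $\vp_nw_n$ converges, weakly in $H^1_\loc$ and almost everywhere, to some $\vp w$ with $w\in\cA$. The limit solves \eqref{doob} and satisfies the same condition at infinity. Testing the equations with $\eta^2\overline{w_n}$ and $\eta^2\overline w$ shows that the energies converge, so that
\begin{equation}\label{strong}
\vp_n\nabla w_n\to\vp\nabla w\quad\text{in }L^2_\loc .
\end{equation}
As $\log W$ is an open map, the minimum of $|W|$ on a large disc is attained on the boundary. So $Y$ is locally bounded below, by \eqref{koebe} and Lemma~\ref{size}(iii).

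Suppose that $u$ and $\tilde u$ are solutions with sources $h$ and $\tilde h$, and put $u^0=u+G_k*\Delta u$ and $\tilde u^0=\tilde u+G_{-k}*\Delta\tilde u$. By Green's formula on a large disc and the symmetry of $G_k$,
\begin{equation}\label{rec}
\langle\Delta u,\tilde u^0\rangle-\langle\Delta\tilde u,u^0\rangle=\int(\tilde hu-h\tilde u).
\end{equation}
If $h=u^0=0$, we take for $\tilde u$ the solutions of \eqref{prob} just constructed for $V$ at the frequency $-k$. We find that $u=0$ on each $K_N$, and so $u=0$. This proves uniqueness, and so the whole sequence converges.

If $u^0$ is harmonic in $B_3$, and $\chi\in C^\infty_c(B_3)$ equals $1$ on $B_2$, then
\[
T_ku^0=(1-\chi)u^0-\cG_k\big([\Delta,\chi]u^0\big)
\]
is the unique solution in $B_3$ with $u+G_k*\Delta u=u^0$. The function $G_k-G_{k'}$ is harmonic and depends smoothly on $k$. So the identity
\[
T_ku^0=T_{k'}\big(u^0-(G_k-G_{k'})*\Delta T_ku^0\big)
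\]
can be solved by a Neumann series for $k$ near $k'$. It follows that our solutions $\vp w$ depend smoothly on $k$, with $w$ measured in $L^\infty_\loc$ and $\vp\nabla w$ in $L^2_\loc$. By Fubini's theorem and Sobolev embedding in $k$, they and their gradients are smooth in $k$ for almost every $x$.

Differentiating the condition at infinity, and using \eqref{dG} and uniqueness, we get
\[
\partial_{\bar k}U=s(k)\overline U,\qquad s(k)=\frac{\langle\Delta U,e^{-\bar k\bar z}\rangle}{4\pi\bar k}.
\]
This is the $\db$-equation of \cite{N}, and it gives (i). For $u=\cG_kh$, the same calculation gives
\[
d_ku=\frac1{2\pi}\Re\Big(U\,\langle\Delta u,e^{-kz}\rangle\frac{dk}k\Big).
\]
By \eqref{rec}, $\langle\Delta u,e^{-kz}\rangle=-\int h\,U(\cdot,-k)$, which proves (iv).

For a countable dense set of $k$, (ii) follows from \eqref{koebe}, Lemma~\ref{size}, \eqref{close} and \eqref{strong}. It extends to all $k$ by continuity.

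For (iii), let $N\ge N_0$, and let $u$ solve \eqref{prob}, where $h$ is real, supported in $K_N$, and $|h|\le|W|$. The function $r=\partial u/g_1$ is holomorphic outside $\overline{B_N}$, vanishes at infinity, and is $O(1/|k|)$ by Lemma~\ref{green}. Hence
\[
\Big|\int h\,U_n(\cdot,-k)\Big|=|\langle\Delta u,e^{-kz}\rangle|=2\pi|k|\lim_{z\to\infty}|zr(z)|\ls1 .
\]
Thus $\int_{K_N}|W(\cdot,k)U_n(\cdot,-k)|\ls1$, and (iii) follows from Fatou's lemma.
\end{proof}

The $\db$-equation holds for $Y_n$ too, with coefficients bounded uniformly in $n$ on compact sets of $k$. So the functions $Y_n(x,\cdot)$ are equicontinuous. Passing to a subsequence, we can suppose that, for almost every $x\in E$,
\begin{equation}\label{unif}
Y_n(x,\cdot)\to Y(x,\cdot)\quad\text{locally uniformly in }|k|>k_0 .
\end{equation}

\section{Comparison at high frequency}\label{comp}

Suppose now that $C_{V_1}=C_{V_2}$. In what follows, the subscripts $1$ and $2$ on $U$, $Y$, $\vp$, $M$ and $E$ refer to the two potentials, and $k_0$ is chosen to work for both. Inside $B_2$, we can replace $U_1$ by a solution for $V_2$ with the same Cauchy data. By uniqueness the result is $U_2$. Thus $U_1=U_2$ outside $B_2$, and the two potentials have the same coefficient $s(k)$.

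So far we know only that $|Y_1/Y_2|\le e^{C|k|}$. We will see that at each point the logarithm of this quotient grows either like a power of $|k|$ or at most like $\log|k|$. The exponent of growth is a Sobolev function of the point, and so it cannot jump between the two cases. Write $\phi=\min(\vp_1,\vp_2)$.

\begin{thm}\label{liou}
There is a set $A\subset E_1\cap E_2$, containing $\{|z|>3\}$ and with $\phi\one_A\in H^1_\loc$, such that for almost every $x\in A$,
\[
|Y_1(x,k)|=o\big(|k|\,|Y_2(x,k)|\big),\qquad k\to\infty .
\]
\end{thm}

\begin{proof}
Fix $x\in E_1\cap E_2$, outside the null sets of the previous section. Define zero-free functions of $k$ by
\[
Y_1=DY_2\,\omega,\qquad Y_2=DY_2\,\omega' .
\]
Writing $\omega=\alpha+i\beta$, Theorem~\ref{faddeev}(i) gives
\[
\partial_{x_1}Y_2\,\partial_{\bar k}\alpha+\partial_{x_2}Y_2\,\partial_{\bar k}\beta=0 ,
\]
and similarly for $\omega'$. By \eqref{alg}, both maps are $K$-quasiregular in $|k|>k_0$, where $K=K(x)\ls_\ve M_2(x)$ if $\vp_2(x)>\ve$ and $|x|<1/\ve$. By Theorem~\ref{faddeev}(ii), $|\log|\omega||\ls_x|k|$ and $|\omega'|\asymp_x1/|k|$.

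By the Stoilow factorisation \cite[Chapter 5]{AIM}, $\omega=\Phi\circ\lambda$. Here $\Phi$ is holomorphic near infinity and $\lambda$ is a $K$-quasiconformal map of $\C$ fixing the origin. We have $|k|^{1/K}\ls|\lambda|\ls|k|^K$ for large $k$. By quasisymmetry, $|\log\lambda(k)|\ls\log k$ along the positive axis. As $\Phi$ has finite order and no zeros,
\begin{equation}\label{had}
\omega=\lambda^m\exp\big(\Pi(\lambda)+O(1/\lambda)\big)
\end{equation}
for an integer $m$ and a polynomial $\Pi$. The same applies to $\omega'$. As $\omega'\to0$, its polynomial is constant and its winding number $m'$ is negative.

With $\nu=\db Y_2/\partial Y_2$, which satisfies $|\nu|\le c(x)<1$, we have
\begin{equation}\label{quot}
\frac{Y_1}{Y_2}=\frac{\omega}{\omega'}\cdot\frac{1+\nu\,\overline\omega/\omega}{1+\nu\,\overline{\omega'}/\omega'} .
\end{equation}
Let $L_n(z,k)$ be the logarithm of the quotient of the functions $F_1$ of Section~\ref{apsol} for the two potentials. Let $\Lambda_n(z,k)$ be the logarithm of the quotient of the two functions $Y_n$. Both are normalised to vanish at $z=\infty$, and they are jointly continuous. By \eqref{koebe}, \eqref{args}, \eqref{close} and Lemma~\ref{size}(iii),
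\[
|\Lambda_n(x,k)-L_n(x,k)|\ls_x1,\qquad|L_n(x,k)|\ls_x|k| .
\]
By \eqref{unif}, a subsequence of $\Lambda_n(x,\cdot)$ converges to a continuous, single-valued logarithm $\Lambda$ of $Y_1/Y_2$. So \eqref{quot} shows that $m=m'<0$, and leaves two possibilities as $k\to+\infty$:
\begin{itemize}
\item[(a)] $\Pi$ is constant, and $|\Lambda|\ls\log k$;
\item[(b)] $\Pi$ is not constant, and $|\Lambda|\gs k^{1/K}$.
\end{itemize}
Let $A$ be the set of $x$ for which (a) holds. For $|x|>3$ we have $\omega=\omega'$, so these points belong to $A$. For $x\in A$, \eqref{had} shows that $\omega\to0$ as $|k|\to\infty$, which is the asserted estimate.

It remains to prove that $\phi\one_A\in H^1_\loc$. Let $\chi$ be $(\phi-\ve)_+$ times a smooth cutoff. On $\{\chi\ne0\}$ we have $|L_n|\ls|k|$, and $\|\chi\db L_n\|_2\ls1$ by \eqref{vekua}. By \eqref{cac2}, the functions
\[
\chi\,\frac{\log(1+|L_n(\cdot,k)|^2)}{\log k}
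\]
are bounded in $H^1$, uniformly in $n$ and in large integers $k$. Let $n\to\infty$ and then $k\to\infty$, along diagonal subsequences which converge almost everywhere. We obtain a function $0\le v\le2$ on $E_1\cap E_2$, with $\chi v\in H^1$ for all such $\chi$. By (a), $v=0$ on $A$. By (b), $v\ge2/K\gs_\chi1/M_2$ on $\{\chi\ne0\}\setminus A$. As $M_2\in L^4_\loc$,
\[
\int|\chi\nabla\min(v/\delta,1)|\ls\delta^{-1}\big|\{\chi\ne0,\ 0<v<\delta\}\big|^{1/2}\ls\delta .
\]
Letting $\delta\to0$ gives $\nabla(\chi\one_A)=\one_A\nabla\chi$. Finally we let $\ve\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We will write a fixed solution as an integral of Faddeev solutions over a large circle in $k$. For $V=0$ this is a form of P\'olya's representation of entire functions by their Borel transform. Integration of $d_kG_k$ along circles also appears in the Riemann--Hilbert method of \cite{LNV,LV}. The role of the Borel transform is played by a primitive $\Psi_k\in H^1_\loc$ of the Wronskian,
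\[
d\Psi_k=U(\cdot,k)\,{*du}-u\,{*dU}(\cdot,k),\qquad{*du}=u_x\,dy-u_y\,dx .
\]
By \eqref{doob}, this form is closed whenever $u\in\vp\cA$ is a solution. We begin by estimating $\Psi_k$, for a single potential. From now on $R=100$.

\begin{lem}\label{borel}
Fix $|k'|>k_0$. For almost every $x\in K_N\cap B_3$ the following holds. Let $u=\Re(tU(\cdot,k'))$, where $|t|=1$ is chosen so that $u(x)=0$. Let $\mu_\rho$ be normalised Lebesgue measure on $K_N\cap B(x,1/\rho)$. Then, for all sufficiently large $|k|=\rho$,
\[
\Big|\int\Psi_k\,d\mu_\rho-\Psi_k(-R\bar k/\rho)\Big|\ls_{x,k'}\rho^{-1}|Y(x,k)| .
\]
\end{lem}

\begin{proof}
Let $x$ be a density point of $K_N$ at which \eqref{unif} and Lemma~\ref{bilip} hold. By \eqref{strong} and \eqref{unif}, it suffices to prove the estimate for $V_n$, uniformly in $n$. We then have $u=\vp_nw$, with $w=\Re(t_nY_n(\cdot,k'))$, where $t_n\to t$ is chosen so that $w(x)=0$.

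By Lemma~\ref{bilip} at the frequency $k'$, we have $|\log W(y,k')-\log W(x,k')|\ls|y-x|$ for $y$ near $x$. We integrate \eqref{close} along a segment in the coordinate $\log W$, and use the second part of the same lemma, to obtain
\begin{equation}\label{w}
|w(y)|\ls|y-x|,\qquad\int_{B(x,r)\cap B_R}\sigma|\nabla w|^2\ls r^2,\qquad y\in B_R,\ r>0 .
\end{equation}

Now we work at the frequency $k$. Put $\zeta_s=k(\psi_s-\psi_s(x))$ for $|s|=1$, so that $f_s=f_s(x)e^{\zeta_s}$ and $|\zeta_s(y)|\asymp\rho|y-x|$. From each $y$ in the support of $\mu_\rho$, follow the curve $\gamma_y$ on which $\Im\zeta_1$ is constant and $\Re\zeta_1$ decreases, until it first meets $\partial B_R$. These curves lie in a set
\[
\Sigma=\{z\in\overline{B_R}:\ |\Im\zeta_1|\le C,\ \Re\zeta_1\le C\}.
\]
We claim that all of the $f_s$ decay on $\Sigma$:
\begin{equation}\label{decay}
|f_s(z)|\ls|W(x)|\,e^{-c\rho|z-x|},\qquad z\in\Sigma,\ |s|=1 .
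\end{equation}
Indeed, $f_s/f_1$ takes its values in a half-plane bounded by the real axis, so $|\Im\zeta_s|\le C+\pi$ on $\Sigma$. When $\rho|z-x|$ is large, this forces $|\Re\zeta_s(z)|\gs\rho|z-x|$. The sign of $\Re\zeta_s(z)$ is then independent of $s$, by continuity, and it is negative for $s=1$. When $\rho|z-x|$ is bounded, so is $\zeta_s(z)$. This proves the claim.

As $J_{\zeta_1}\gs\rho^2$ on $K_N$, the image of $\mu_\rho$ under $\zeta_1$ has bounded density and bounded support. By the coarea formula,
\[
\int\Big(\int_{\gamma_y}|\nabla\Psi_k|\Big)d\mu_\rho(y)\ls\int_\Sigma|\nabla\zeta_1||\nabla\Psi_k| .
\]
By \eqref{close},
\[
|\nabla\Psi_k|\ls\sigma\sum_{s=1,i}|f_s|\big(|\nabla w|+|w||\nabla\zeta_s|\big).
\]
We split $\Sigma$ dyadically, at the distances $r=2^j/\rho$ from $x$. By \eqref{w}, \eqref{decay}, Lemma~\ref{bilip} and the Cauchy--Schwarz inequality, the integral over $\Sigma$ is at most a constant multiple of
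\[
|W(x)|\sum_{j\ge0}e^{-c2^j}\,\rho r\,(r+\rho r^2)\ls\rho^{-1}|W(x)| .
\]

Finally, by \eqref{koebe}, the endpoint of $\gamma_y$ is within distance $16$ of the ray through $-\bar k$. On the short arc of $\partial B_R$ which joins it to $-R\bar k/\rho$, we have $\Re(kz)\le-90\rho$. So $|\nabla\Psi_k|\ls e^{-80\rho}$ there. This is negligible, because $|W(x)|\gs e^{-9\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{ground} that (iii) implies (i) and (ii). In the appendix, the implication from (i) to (iii) is reduced to that from (ii) to (iii). So we suppose that $C_{V_1}=C_{V_2}$, and use the notation of Section~\ref{comp}.

\medskip
\noindent\emph{Step 1: a contour integral.} For $x\in B_3$ and $|p|>5$, let
\[
\cG_k(x,p)=T_k\big(G_k(\cdot-p)\big)(x),
\]
taken with respect to $V_1$. This is harmonic in $p$. It equals $\cG_kh(x)$, where $h$ is a radial bump of integral one in $B(p,1)$. Put $k(\theta)=\rho e^{-i\theta}$ and $p(\theta)=Re^{i\theta}$. By Theorem~\ref{faddeev}(iv), and as $U_1=U_2$ outside $B_2$,
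\begin{equation}\label{dtheta}
\partial_\theta\,\cG_{k(\theta)}(x,p)=-\frac1{2\pi}\Im\big(U_1(x,k)\,U_2(p,-k)\big).
\end{equation}
By \eqref{koebe} and the estimate of Lemma~\ref{green}, $\cG_{k(\theta)}(x,p)=O(e^{-80\rho})$ for $|p-p(\theta)|\le1$. The same then holds for its gradient at $p(\theta)$.

Let $u_j=\Re(tU_j(\cdot,k'))$, and let $\Psi_k$ be formed from $U_2$ and $u_2$. We apply $T_\rho$ to Green's formula for $u_1+G_\rho*\Delta u_1$ in $B_R$. As $u_1=u_2$ near $\partial B_R$, this gives
\[
u_1(x)=\int_{\partial B_R}\cG_\rho(x,\cdot)\,{*du_2}-u_2\,{*d\cG_\rho}(x,\cdot).
\]
At the point $p(\theta)$ we replace $\cG_\rho=\cG_{k(0)}$ by $\cG_{k(\theta)}$, and compute the difference from \eqref{dtheta}. Changing the order of integration,
\[
u_1(x)=\frac1{2\pi}\int_0^{2\pi}\Im\Big(U_1(x,k)\big[\Psi_{-k}(R)-\Psi_{-k}(p(\theta))\big]\Big)\,d\theta+O(e^{-80\rho}),
\]
where $k=k(\theta)$.

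Now $y\mapsto\int_0^{2\pi}\Im\big(U_1(x,k)U_2(y,-k)\big)\,d\theta$ is a solution for $V_2$. It vanishes for $|y|>5$ by \eqref{dtheta}, and so it vanishes everywhere, by the uniqueness in Theorem~\ref{faddeev}. Hence $\int_0^{2\pi}\Im\big(U_1(x,k)\Psi_{-k}(y)\big)\,d\theta$ does not depend on $y$, and we can move the base point from $R$ to the vicinity of $x$:
\begin{equation}\label{contour}
u_1(x)=\frac1{2\pi}\int_0^{2\pi}\Im\Big(U_1(x,k)\Big[\int\Psi_{-k}\,d\mu_\rho-\Psi_{-k}(p(\theta))\Big]\Big)\,d\theta+O(e^{-80\rho}).
\end{equation}
For almost every $x\in E_2\cap B_3$, this holds for all $t$ and all large integers $\rho$.

\medskip
\noindent\emph{Step 2: the solutions are proportional.} Take a typical $x\in A\cap B_3$, and choose $|t|=1$ so that $u_2(x)=0$. By \eqref{contour}, Theorem~\ref{liou} and Lemma~\ref{borel},
\[
|u_1(x)|\le o(1)\Big(1+\int_0^{2\pi}|Y_2(x,k)\,Y_2(x,-k)|\,d\theta\Big),\qquad\rho\to\infty .
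\]
By Theorem~\ref{faddeev}(iii) and Fatou's lemma, the integral has a finite lower limit for almost every $x$. Thus $u_1(x)=0$, which means that $c=U_1(x,k')/U_2(x,k')$ is real. This holds for a countable dense set of $k'$, and so for all of them. The $\db$-equation then gives $\partial_{\bar k'}c=0$, so that the real function $c$ does not depend on $k'$. That is,
\[
U_1(x,k)=c(x)\,U_2(x,k),\qquad\text{a.e. }x\in A,\quad|k|>k_0,
\]
and $c=1$ for $|x|>3$.

\medskip
\noindent\emph{Step 3: the factor is one.} Let $\chi$ be $(\phi\one_A-\ve)_+$ times a smooth cutoff. On $\{\chi\ne0\}$, the function $c$ agrees with the locally bounded $H^1_\loc$ function $\Re(U_1\overline{U_2})/\max(|U_2|^2,\delta)$, for a fixed $k$ and small $\delta$. We use this to define $\nabla c$. For $l=1,2$, put
\[
u_l=\Re(tU_l(\cdot,k')),\qquad\tilde u_l=\Re(\tilde tU_l(\cdot,k)),\qquad j_l=u_l\nabla\tilde u_l-\tilde u_l\nabla u_l .
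\]
The fields $j_l$ are in $L^2_\loc$ and divergence free, and $j_1=c^2j_2$ on $\{\chi\ne0\}$. Testing $j_1$ with $\chi\eta$ and $j_2$ with $c^2\chi\eta$, where $\eta$ is smooth, we find that $\chi\,j_2\cdot\nabla c^2=0$.

At a typical point, choose $t$ so that $u_2\ne0$ and take $k$ large. By Theorem~\ref{faddeev}(ii), the two vectors $j_2$ corresponding to $\tilde t=1,i$ are linearly independent. As $c\neq0$, it follows that $\chi\nabla c=0$. So the functions $\chi\,(1-|c-1|/\delta)_+$ stay bounded in $H^1$ as $\delta\to0$, uniformly in $\ve$. Therefore $\phi\one_{A'}\in H^1_\loc$, where $A'=A\cap\{c=1\}$.

On $A'$ we have $\vp_1|Y_1|=\vp_2|Y_2|$, and so $\vp_1\asymp\vp_2$. Thus, for a large constant $C$,
\[
\vp_l\one_{A'}=\min(\vp_l,C\phi\one_{A'})\in H^1_\loc,\qquad l=1,2 .
\]
By \eqref{irr}, $E_1=A'=E_2$ up to measure zero. Hence $U_1=U_2$ almost everywhere in the plane, and therefore quasi-everywhere. Call this function $U$. As $|U|$ is locally comparable to $\vp_l$, both visible sets equal $\{U\ne0\}$ up to zero capacity. Finally, for $\eta\in C_c^\infty$,
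\[
\int\eta\,|U|^2\,dV_1=-\int\nabla U\cdot\nabla(\eta\overline U)=\int\eta\,|U|^2\,dV_2 .
\]
So the finite signed measures $|U|^2V_1$ and $|U|^2V_2$ coincide, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
By Theorem~\ref{main}, it suffices to show that $\C\setminus E$ has measure zero. The capacitary potentials of the open sets in the hypothesis are functions $0\le e_j\le1$, tending to zero in $H^1_0(B_2)$, for which $1-e_j\in\cD$. By Lemma~\ref{split}, $(1-e_j)\one_{\C\setminus E}$ belongs to $H^1_0(B_2)$. Its gradient is $-\one_{\C\setminus E}\nabla e_j$, which tends to zero in $L^2$. By Poincar\'e's inequality, $\one_{\C\setminus E}=0$ almost everywhere.
\end{proof}

\appendix

\section{The Cauchy data from the scattering amplitude}

After a dilation we can suppose that $V$ is supported in $\overline{B_{1/2}}$. Take $\chi\in C_c^\infty(B_{3/4})$, equal to $1$ near $\overline{B_{1/2}}$. Given a solution $u^i$ of $(\Delta+\kappa^2)u^i=0$ in $B_1$, we look for a total field $u=(1-\chi)u^i+v$, where $v\in\cD$ is outgoing and
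\[
(-\Delta+V-\kappa^2)v=-[\Delta,\chi]u^i .
\]
We pose this in $H^1(B_1)\cap L^2(V_+)$, using the exterior Dirichlet-to-Neumann map. The resulting form is a compact perturbation of a coercive one. As $V$ is real, Rellich's lemma shows that the solutions of the homogeneous problem and of its adjoint vanish for $|z|>1/2$. By the Fredholm alternative, $v$ exists. Moreover the scattered wave $v-\chi u^i$ is uniquely determined for $|z|>1/2$, and depends continuously there on $u^i\in L^2(B_{3/4})$. The amplitude $A_V$ consists of the far-field patterns of the scattered waves for the incident plane waves $e^{i\kappa\theta\cdot x}$, $\theta\in\mathbb{S}^1$.

Suppose that $A_{V_1}=A_{V_2}$. By Rellich's lemma again, the two scattered waves agree for $|z|>1/2$ when $u^i$ is a plane wave. By density, they agree for every $u^i$. Now any solution $u_1$ of $(-\Delta+V_1-\kappa^2)u_1=0$ in $B_1$ is a total field. Its incident wave is obtained by subtracting from $u_1$ the outgoing potential of the compactly supported distribution $(-\Delta-\kappa^2)u_1$. Thus $u_1$ agrees on $1/2<|z|<1$ with a solution for $V_2$, and vice versa.

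It follows that the admissible potentials $V_1-\kappa^2\one_{B_1}$ and $V_2-\kappa^2\one_{B_1}$ have the same Cauchy data. By the implication from (ii) to (iii), they have the same visible part, and so the same is true of $V_1$ and $V_2$.

\end{document}
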